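\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\Mf}[1]{\underline{\mathbf{Mf}}_{#1}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
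\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the openness of marked families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a saturated monomial ideal. If $J$ is strongly stable, or more generally
quasi-stable, the marked functors of the truncations $J_{\geq s}$ are known to be represented by
locally closed subschemes of a Hilbert scheme, which are open for large $s$. We study how far this
theorem extends. We prove an embedding theorem over $\ZZ$ for a larger class of ideals, in which
different ranges of degrees may use different orderings of the variables. Conversely, we prove that
quasi-stability up to a permutation of the variables is necessary for openness when $J$ defines a
scheme of dimension at most one, a subscheme of $\PP^n$ with $n\leq3$, or a scheme without embedded
components. The two numerical bounds are optimal. More precisely, for every set of associated primes
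we determine whether the theorem holds for all, for none, or for only some of the ideals with these
primes. Finally, we show that for surfaces deciding openness is coNP-hard.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to find out which monomial ideals give charts of the Hilbert scheme by
means of their marked families.

Let $J$ be a monomial ideal in the variables $x_0,\dots,x_n$ and let $\cN(J)$ be the set of monomials
outside $J$. The marked functor $\Mf J$ assigns to a ring $A$ the homogeneous ideals
$I\subseteq A[x_0,\dots,x_n]$ whose quotient is a free $A$-module on $\cN(J)$. Such an ideal defines a
flat family of projective schemes, so $\Mf J$ maps to a Hilbert functor. Being a basis is an open
condition in each degree. But there are infinitely many degrees, and it is not clear that $\Mf J$ is
a subscheme of the Hilbert scheme.

For strongly stable ideals, marked families were introduced and related to Hilbert schemes in
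\cite{CR,BCLR,BLR}. Lella and Roggero \cite[Corollary 4.3]{LR} prove over $\ZZ$ that, if $J$ is saturated
and strongly stable, then $\Mf{J_{\geq s}}$ is represented by a locally closed subscheme of the Hilbert
scheme for every $s$, and by an open one for $s\geq\rho-1$. Here $\rho$ is the top degree of a minimal
generator divisible by $x_1$. Ceria, Mora and Roggero \cite{CMR} obtain representability for
quasi-stable ideals, and Bertone, Cioffi and Roggero \cite[Proposition 6.13]{BCR} obtain the embedding
for this class. There are versions for Quot schemes \cite{ABRS} and for quotient rings \cite{BCOS},
again under quasi-stability. Without a stability hypothesis, Kambe \cite{Kambe} embeds the Gr\"obner
strata of saturated monomial ideals, which are in general smaller than the marked families. Bertone
and Bovero \cite{BB} describe the members of an arbitrary marked family by infinite border bases.
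To our knowledge, the embedding theorem for marked families has not been proved beyond the
quasi-stable case, and no converse has been published.

We first extend the theorem to a class of ideals that we call \emph{tiered}. They are built from
quasi-stable pieces which lie in separate ranges of degrees, each piece having its own ordering of
the variables. For a saturated tiered ideal we give explicit numbers $\sigma$ and $\tau$ such that
$\Mf{J_{\geq s}}$ is locally closed for $s<\tau$ and open for $\sigma\leq s<\tau$
(Theorem \ref{th:embedding}). Quasi-stable ideals have $\tau=\infty$, and for strongly stable ideals
$\sigma=\rho-1$. A small new example is
\[
(x_4^2,\ x_4x_3,\ x_4x_2,\ x_3^4,\ x_3^3x_1)\subseteq\ZZ[x_0,\dots,x_4].
\]
Its marked functor is open, although no ordering of the variables makes it quasi-stable.

We then turn to the converse. The associated primes of a saturated monomial ideal $J\neq(0),(1)$
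define a set $\cA$ of coordinate subspaces of $\PP^n$, and $J$ is quasi-stable for some ordering exactly
when $\cA$ is a chain. Call $\cA$ \emph{admissible} if it has a largest member, if its members other than
hyperplanes (when there are any) also have a largest one, and if at most one member is a point. Our
main result, Theorem \ref{th:main}, covers every $\cA$.
\begin{enumerate}[(i)]
\item If $\cA$ is a chain, then $\Mf{J_{\geq s}}$ is locally closed for all $s$ and open for large $s$.
\item If $\cA$ is not admissible, then $\Mf{J_{\geq s}}$ is not open for any $s$, over any field.
\item For every other $\cA$, there are ideals $J$ with each of these two behaviours.
\end{enumerate}
Part (i) is the known quasi-stable case; parts (ii) and (iii) are new. It follows that openness is
equivalent to quasi-stability, up to a permutation, for schemes of dimension at most one, for
subschemes of $\PP^n$ with $n\leq 3$, and for schemes without embedded components. The equivalence fails
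for every remaining choice of the dimension and of $n$ (Corollary \ref{cor:converse}).

In case (iii) we do not obtain a criterion for individual ideals, and we do not know whether the
question is decidable. We do prove that there is no criterion as simple as quasi-stability, unless
$\mathrm P=\mathrm{NP}$: openness can be tested in polynomial time for curves, but it is coNP-hard for
surfaces (Theorem \ref{th:hard}). The last section works out a family of examples which shows that
the degree gap in the definition of tiered ideal and the bound $s<\tau$ are both sharp.

\section{Marked functors and tiered ideals}

In this section we introduce tiered ideals and prove that their marked functors are governed by
finitely many degrees. All rings are noetherian. We write $\xx=\{x_0,\dots,x_n\}$ with $n\geq1$, and all
ideals of $A[\xx]$ are homogeneous. A monomial ideal is denoted by the same letter over every ring of
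coefficients. For a monomial ideal $J$ we put
\[
\Mf J(A)=\big\{I\subseteq A[\xx]\ \big|\ A[\xx]=I\oplus\langle\cN(J)\rangle\big\},
\]
where $\langle\ \rangle$ is the span over $A$. Let $\Hilb$ be the Hilbert scheme of $\PP^n_\ZZ$ for the
Hilbert polynomial of $\ZZ[\xx]/J$. The rule $I\mapsto\Proj A[\xx]/I$ maps $\Mf J$ to the functor of points
of $\Hilb$.

\begin{definition}
The functor $\Mf J$ is \emph{of finite type} if it is represented by a scheme of finite type over $\ZZ$.
It is \emph{locally closed} (resp.\ \emph{open}) if the above map identifies it with a locally closed
(resp.\ open) subscheme of $\Hilb$. Restricting to algebras over a field $k$, we obtain the same notions
\emph{over $k$}.
\end{definition}

These properties pass from $\ZZ$ to every field, and from a field to its algebraic closure. A locally
closed functor is of finite type.

We recall a few facts on quasi-stable ideals from \cite{Seiler} and \cite[Section 2]{BCR}. Fix an
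ordering of the variables. A monomial ideal $L$ is \emph{quasi-stable} if
$L:y^\infty\subseteq L:y'^{\,\infty}$ for all variables $y<y'$. Equivalently, an associated prime of $L$
that contains $y$ contains all $y'>y$. Hence $L$ is quasi-stable for some ordering if and only if its
associated primes form a chain. For $L\neq(1)$, let $\cP(L)$ be the set of monomials $g\in L$ with
$g/\min g\notin L$, where $\min g$ is the smallest variable dividing $g$. If $L\ne(0)$ is quasi-stable, then
$\cP(L)$ is finite (it is the Pommaret basis of $L$), and its top degree is the regularity $\reg L$.

\begin{lemma}[cf.\ \cite{CMR}]\label{lem:pommaret}
Let $w\notin L$ be a monomial and let $y$ be a variable with $yw\in L$. Then $yw=g\delta$, where
$g\in\cP(L)$ and $\delta$ is a monomial in the variables smaller than $y$.
\end{lemma}

\begin{proof}
Starting from $yw$, keep dividing by the smallest variable present as long as the result lies in $L$.
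This gives $yw=g\delta$ with $g\in\cP(L)$ and with no variable of $\delta$ larger than $\min g$. As
$g\nmid w$, the variable $y$ does not divide $\delta$, so it divides $g$.
\end{proof}

Consider now a partition $\xx=\yy\sqcup\zz$. For a monomial ideal $J$ and a monomial $u$ in $\zz$, put
\[
J[u]=(J:u)\cap\ZZ[\yy].
\]
The monomials $u$ with $J[u]\neq(0)$ span an ideal $K\subseteq\ZZ[\zz]$. Let $E$ be the set of monomials of $K$
that are not in $J$, that is, the set of those $u$ for which $J[u]$ is neither $(0)$ nor $(1)$.

\begin{definition}\label{def:tiered}
The ideal $J$ is \emph{tiered} if there is a partition $\xx=\yy\sqcup\zz$ with $|\yy|\geq2$ such that $K$ is
quasi-stable for some ordering of $\zz$, the set $E$ is finite, and $E=E_1\sqcup\dots\sqcup E_m$ for some
$m\geq1$, where
\begin{enumerate}[(i)]
\item for each $i$ there is an ordering $<_i$ of $\yy$ for which all the ideals $J[u]$, $u\in E_i$, are
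quasi-stable;
\item $\deg u+\reg J[u]<\deg v$ whenever $u\in E_i$, $v\in E_j$ and $i<j$.
\end{enumerate}
We allow $E_1=\emptyset$, and we regard these data as fixed. We denote by $\tau$ the least degree of a
monomial in $E_2\cup\dots\cup E_m$, with $\tau=\infty$ if there is none.
\end{definition}

Every quasi-stable ideal is tiered with $\zz=\emptyset$, $m=1$ and $\tau=\infty$. For a tiered ideal,
$\cN(J)$ is the disjoint union of the sets
\[
N_0=\{uw\mid u\notin K\},\qquad N_i=\{uw\mid u\in E_i,\ w\notin J[u]\}\quad(1\leq i\leq m),
\]
where $u$ and $w$ denote monomials in $\zz$ and in $\yy$ respectively.

\begin{remark}\label{rk:truncation}
If $J$ is tiered and $s<\tau$, then $J_{\geq s}$ is tiered. Indeed, $J_{\geq s}[u]=J[u]_{\geq s-\deg u}$, so $K$
does not change, and neither do the ideals attached to $E_2,\dots,E_m$. We add to $E_1$ the monomials
$u\in J$ in $\zz$ of degree less than $s$. Truncation preserves quasi-stability, and the elements of
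$\cP(L_{\geq e})$ of degree larger than $e$ belong to $\cP(L)$, so (i) and (ii) still hold. In degrees
$\geq s$, the sets $N_i$ are the same for $J$ and for $J_{\geq s}$.
\end{remark}

Within each $E_i$, the next proof is the Pommaret reduction of \cite{CMR,ABRS}. Condition (ii) is what
allows us to change the ordering from one $E_i$ to the next.

\begin{theorem}\label{th:persistence}
Let $J$ be tiered. Let $d_0\geq0$ be an upper bound for the numbers $\deg u+\reg J[u]$, $u\in E$, and
for $\reg K$ if $K\neq(0),(1)$. Let $B=A[\xx]/I$, and assume that $\cN(J)_d$ spans $B_d$ for all $d\leq d_0$.
Let $B^i\subseteq B$ be the span of $N_0\cup\dots\cup N_i$. Then every $B^i$ is an $A[\yy]$-submodule, and
$B^m=B$.
\end{theorem}

\begin{proof}
The first claim is clear for $B^0$. Assume it for $B^{i-1}$. If $u\in E_i$ and $g\in\cP(J[u])$, then
$\deg ug\leq d_0$, and by (ii) no $N_j$ with $j>i$ has an element of this degree. Hence $ug\in B^i$.
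We prove $yB^i\subseteq B^i$ for $y\in\yy$ by induction along $<_i$. Let $uw\in N_i$. Either $yuw\in N_i$, or
Lemma \ref{lem:pommaret} gives $yuw=\delta\cdot ug$ with $g\in\cP(J[u])$ and $\delta$ a product of variables
smaller than $y$. In both cases $yuw\in B^i$.

Thus $B^m$ is the $A[\yy]$-module generated by the monomials $u$ in $\zz$ with $u\notin K$ or $u\in E$. We prove
$zB^m\subseteq B^m$ for $z\in\zz$ by induction along the ordering of $\zz$. If $u\in E$, then $\deg zu\leq d_0$,
so $zu\in B^m$. If $u\notin K$, then either $zu\in N_0$, or $zu=\delta g$ with $g\in\cP(K)$ and $\delta$ a
product of variables smaller than $z$. Here $\deg g\leq d_0$, so $g\in B^m$ and again $zu\in B^m$.
Therefore $B^m$ is an ideal of $B$ containing $1$.
\end{proof}

Let $h$ be the Hilbert function of $\ZZ[\xx]/J$. By Haiman and Sturmfels
\cite[Theorem 1.1 and Corollary 1.2]{HS}, a projective $\ZZ$-scheme $\mathbf H^h$ represents the functor of
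ideals $I\subseteq A[\xx]$ such that $(A[\xx]/I)_d$ is locally free of rank $h(d)$ for all $d$.

\begin{corollary}\label{cor:finiteType}
If $J$ is tiered, then $\Mf J$ is represented by an open subscheme of $\mathbf H^h$.
\end{corollary}

\begin{proof}
A point $I\in\mathbf H^h(A)$ belongs to $\Mf J(A)$ if and only if the maps
$\langle\cN(J)_d\rangle\to(A[\xx]/I)_d$ are all surjective, because source and target are locally free of
the same rank. Each surjectivity is an open condition, and finitely many of them suffice by
Theorem \ref{th:persistence}.
\end{proof}

\section{Marked schemes and truncations of tiered ideals}

We now pass from $\mathbf H^h$ to the Hilbert scheme. For a variable $x$, let $\mathfrak q_x$ be the ideal
generated by the other variables; it defines a coordinate point of $\PP^n$.

\begin{definition}
For a saturated monomial ideal $J$, let $\sigma$ be the top degree of a monomial $w$ such that
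$\sqrt{J:w}=\mathfrak q_x$ for some variable $x\nmid w$. We put $\sigma=0$ if there is no such monomial.
\end{definition}

There are finitely many such $w$: after setting $x=1$, they give independent sections of the structure
sheaf supported at one point. If $J$ is strongly stable for $x_0<\dots<x_n$, they are the monomials of
$(J:x_1^\infty)\setminus J$ not divisible by $x_0$. In that case $x_1w$ is a minimal generator of $J$ when $w$
has top degree, and each minimal generator divisible by $x_1$ has the form $x_1w$. So $\sigma=\rho-1$
whenever $\rho$ is defined.

Let $k$ be a field and $R=k[\yy]$. For a graded $R$-module $M$, not necessarily finitely generated, put
$\Gamma_d(M)=H^0(\Proj R,\widetilde M(d))$. This functor is left exact and depends only on the large
degrees of $M$. The kernel and the cokernel of $M_d\to\Gamma_d(M)$ are the local cohomology groups
$H^0_\yy(M)_d$ and $H^1_\yy(M)_d$. For $B=k[\xx]/I$ and $X=\Proj B$, this map factors as
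\begin{equation}\label{eq:factor}
B_d\longrightarrow H^0(X,\OO_X(d))\longrightarrow H^0(X\setminus V(\yy),\OO_X(d))=\Gamma_d(B).
\end{equation}
The second arrow is injective for every $d$ if $H^0_\yy(B)$ vanishes in large degrees.

\begin{lemma}\label{lem:sections}
Let $J$ be saturated and tiered, let $s<\tau$, and let $I\in\Mf{J_{\geq s}}(k)$. Then
$B_d\to H^0(X,\OO_X(d))$ is injective for all $d\geq s$. If $s\geq\sigma$, it is bijective for all $d\geq s$.
\end{lemma}

\begin{proof}
By Remark \ref{rk:truncation} and Theorem \ref{th:persistence}, the $R$-module $B_{\geq s}$ has a filtration
whose successive quotients have bases $(N_i)_{\geq s}$, $0\leq i\leq m$. Let $Q$ be the $i$-th quotient. By
\eqref{eq:factor}, it suffices to prove that $H^0_\yy(Q)=0$, and that $H^1_\yy(Q)_d=0$ if $d\geq s\geq\sigma$.
For $i=0$ this holds because $Q$ is the truncation of a free module and $|\yy|\geq2$.

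Let $i\geq1$, and let $y_0<_iy_1$ be the two smallest variables of $\yy$. Take $v\in N_i$. Since $E$ is finite,
$\sqrt{J:v}$ contains $\zz$. If $y_0v$ were in $J$, then by quasi-stability $\sqrt{J:v}$ would contain $\yy$
too, which is impossible because $J$ is saturated. Hence $y_0N_i\subseteq N_i$. It follows that $y_0$ is a
nonzerodivisor on $Q$, so $H^0_\yy(Q)=0$. It also follows that for $d>s$ the monomials of $(N_i)_d$ not
divisible by $y_0$ form a basis of $(Q/y_0Q)_d$.

If $v$ is one of these monomials and $y_1v\in J$, then quasi-stability gives
$\sqrt{J:v}=\mathfrak q_{y_0}$, so $\deg v\leq\sigma$. Therefore, if $s\geq\sigma$, multiplication by $y_1$ is
injective on $Q/y_0Q$ in all degrees larger than $s$. So for $d\geq s$ the first term of the exact sequence
\[
H^0_\yy(Q/y_0Q)_{d+1}\longrightarrow H^1_\yy(Q)_d\xrightarrow{\ y_0\ }H^1_\yy(Q)_{d+1}
\]
is zero. Each element of $H^1_\yy(Q)$ is killed by a power of $y_0$, hence $H^1_\yy(Q)_d=0$ for $d\geq s$.
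\end{proof}

\begin{lemma}\label{lem:baseChange}
Let $J$ be a monomial ideal and let $\mathcal X\subseteq\PP^n_A$ be a closed subscheme flat over $A$. Assume that
$\cN(J)_d$ is a basis of $H^0(X,\OO_X(d))$ for every closed fibre $X$ and every $d\geq s$. Then exactly one
ideal in $\Mf{J_{\geq s}}(A)$ defines $\mathcal X$.
\end{lemma}

\begin{proof}
Let $d\geq s$. The restriction from $H^0(\mathcal X,\OO_{\mathcal X}(d))$ to each closed fibre is surjective. By
\cite[III, Theorem 12.11]{Ha77}, this module is locally free and commutes with passage to the closed
fibres. By Nakayama's lemma it has basis $\cN(J)_d$. So the kernels of the maps
$A[\xx]_d\to H^0(\mathcal X,\OO_{\mathcal X}(d))$, $d\geq s$, form an ideal in $\Mf{J_{\geq s}}(A)$ that defines
$\mathcal X$. Any other such ideal is contained in this one and has the same complement, so the two coincide.
\end{proof}

\begin{theorem}\label{th:embedding}
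Let $J$ be a saturated tiered ideal. Then
\begin{enumerate}[(i)]
\item $\Mf{J_{\geq s}}$ is locally closed for $0\leq s<\tau$;
\item $\Mf{J_{\geq s}}$ is open for $\sigma\leq s<\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $h$ be the Hilbert function of $\ZZ[\xx]/J_{\geq s}$. By Remark \ref{rk:truncation} and
Corollary \ref{cor:finiteType}, the functor is represented by an open subscheme $U\subseteq\mathbf H^h$. The
natural morphism $\pi\colon\mathbf H^h\to\Hilb$ is proper.

Let $I\in U(k)$ for a field $k$, and let $X=\pi(I)$. Suppose that $A$ is a $k$-algebra and that
$I'\in\mathbf H^h(A)$ defines $X\times_k\Spec A$. For $d<s$ we have $I'_d=0$. For $d\geq s$, the module $I'_d$ lies
in the kernel of $A[\xx]_d\to H^0(X,\OO_X(d))\otimes_kA$, which is $I_d\otimes_kA$ by Lemma \ref{lem:sections}.
Comparing the ranks of the quotients, we get $I'=I\otimes_kA$. So the scheme-theoretic fibre of $\pi$ over $X$
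is $\Spec k$.

Consequently $U=\pi^{-1}(W)$ for the open set $W=\Hilb\setminus\pi(\mathbf H^h\setminus U)$. The morphism $U\to W$
is proper, and each of its nonempty fibres is the spectrum of the residue field. It is therefore a closed
immersion \cite[18.12.6]{EGA}.

(ii) By Lemmas \ref{lem:sections} and \ref{lem:baseChange}, for each point $\xi\in U$ the morphism
$\Spec\OO_{\Hilb,\xi}\to\Hilb$ factors through $U$. Hence the ideal sheaf of $U$ in $W$ has zero stalk at every
point of $U$, and $U$ is open.
\end{proof}

\section{Marked functors and distractions}

In this section we find two necessary conditions on an arbitrary monomial ideal. Both come from
distractions, which go back to Hartshorne \cite{Ha66} and are studied for general linear forms by
Bigatti, Conca and Robbiano \cite{BiCR}. Given linear forms $\lambda_{ij}\in A[\xx]$, for $0\leq i\leq n$ and
$j\geq0$, let $D$ be the $A$-linear map defined by
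\[
D(x^\alpha)=\prod_{i=0}^n\ \prod_{0\leq j<\alpha_i}\lambda_{ij}.
\]

\begin{lemma}\label{lem:distraction}
Assume that $A$ is local and that $\lambda_{ij}\equiv x_i$ modulo its maximal ideal. Then $D(J)\in\Mf J(A)$ for
every monomial ideal $J$.
\end{lemma}

\begin{proof}
For each $\alpha$, the forms $\lambda_{0\alpha_0},\dots,\lambda_{n\alpha_n}$ are a basis of $A[\xx]_1$, and
$\lambda_{i\alpha_i}D(x^\alpha)=D(x_ix^\alpha)$. So $D(J)$ is an ideal. Since $D$ reduces to the identity,
Nakayama's lemma gives $A[\xx]_d=D(J)_d\oplus\langle\cN(J)_d\rangle$ for all $d$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $k$ be algebraically closed and let $A$ be a finitely generated $k$-domain with fraction field $F$. Let
$I\subseteq A[\xx]$ be an ideal with $IF[\xx]\in\Mf J(F)$. If $\Mf J$ is of finite type over $k$, then $I$
specializes to an element of $\Mf J(k)$ at every closed point of a dense open subset of $\Spec A$.
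\end{lemma}

\begin{proof}
An $F$-point of a $k$-scheme of finite type extends over $A_f$ for some $f\neq0$. So there is $I'\in\Mf J(A_f)$
with $I'F[\xx]=IF[\xx]$. Both $I$ and $I'$ are finitely generated, so they generate the same ideal after one
more nonzero element of $A$ is inverted.
\end{proof}

For $J=(xy)$, the next argument amounts to the classical vanishing of tridiagonal Toeplitz determinants
when the ratio of the two characteristic roots is a root of unity.

\begin{proposition}\label{prop:prime}
Let $J$ be a monomial ideal. If $\Mf{J_{\geq s}}$ is of finite type over some field $k$ for some $s$, then
$\sqrt{J:u}$ is prime for every monomial $u\notin J$.
\end{proposition}

\begin{proof}
We may take $k$ algebraically closed. Suppose that $\sqrt{J:u}$ is not prime. Then it has a squarefree minimal
generator $xyw$, with $x,y$ variables and $w$ a monomial. Choose $r\geq1$ with $u(xyw)^r\in J$, and obtain $v$
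from $uw^r$ by setting $x=y=1$. Then $vx^e$ and $vy^e$ lie outside $J$ for all $e$, while
$vx^My^M\in J_{\geq s}$ for some $M$.

Let $A=k[a_j,b_j\mid 0\leq j<M]$. Consider the distraction that uses, for $j<M$, the forms $x-a_jy$ for the
variable $x$ and $y-b_jx$ for the variable $y$, with $\lambda_{ij}=x_i$ in all other cases. Let $I\subseteq A[\xx]$ be
generated by $D(J_{\geq s})$. By Lemma \ref{lem:distraction}, applied to the local ring at the origin, the generic
member of this family lies in $\Mf{J_{\geq s}}$.

The points at which the $2M$ numbers $a_j,b_j^{-1}$ are distinct roots of unity are dense in $\Spec A$. At such
a point, choose $e>0$ so that all these numbers are $e$-th roots of unity. Then $vx^e-vy^e$ is a multiple of
\[
D(vx^My^M)=v\prod_{j<M}(x-a_jy)(y-b_jx).
\]
So $\cN(J)$ is linearly dependent modulo the specialized ideal. This contradicts Lemma \ref{lem:spread}.
\end{proof}

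\begin{proposition}\label{prop:points}
Let $J$ be a saturated monomial ideal with two distinct associated primes of the form $\mathfrak q_x$. Then
$\Mf{J_{\geq s}}$ is not open over $k$, for any $s$ and any field $k$.
\end{proposition}

\begin{proof}
Suppose that $k$ is algebraically closed and that $\Mf{J_{\geq s}}$ is an open subscheme $U$ of the Hilbert
scheme over $k$. Let $r$ be the Gotzmann number of the Hilbert polynomial \cite{Gotzmann}. Over any field, a
member of $\Mf{J_{\geq s}}$ has the same Hilbert function as its saturation in degrees $d\geq\max(r,s)$. So in
these degrees no nonzero element of $\langle\cN(J)_d\rangle$ vanishes on a scheme parametrized by $U$.

\emph{Detaching the points.} Let $J'$ be the intersection of the monomial primary components of $J$ that
define schemes of positive dimension, with $J'=(1)$ if there are none. The module $J'/J$ has Krull dimension
one, so its monomials form a finite union of rays, up to a finite set. Let $\Sigma$ be the set of pairs
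$(i,\alpha)$ such that $\alpha_i=0$ and $x^\alpha x_i^e\in J'\setminus J$ for all large $e$, and put $\ell=|\Sigma|$.
For large $d$, the set of monomials in $J'_d\setminus J$ is
\[
\Sigma_d=\{x^\alpha x_i^{d-|\alpha|}\mid(i,\alpha)\in\Sigma\},
\]
and it has $\ell$ elements. By hypothesis, $\Sigma$ contains pairs $(i,\alpha)$ and $(i',\alpha')$ with $i\neq i'$.

Let $A=k[t]_{(t)}$ and $F=k(t)$. Choose linear forms $\theta_{ij}\in k[\xx]$, any $n+1$ of which are independent,
and put $\lambda_{ij}=x_i+t\theta_{ij}$. Any $n+1$ of the $\lambda_{ij}$ are independent over $F$, as one sees from
the top coefficient in $t$ of their determinant. Let $Y'\subseteq Y\subseteq\PP^n_F$ be defined by $D(J')$ and $D(J)$.
Then $Y\in U(F)$ by Lemma \ref{lem:distraction}.

To $(i,\alpha)\in\Sigma$ we attach the point defined by the forms $\lambda_{j\alpha_j}$, $j\neq i$. No other form of
the distraction vanishes there, so these $\ell$ points are distinct. Moreover, $D(x^\beta)$ is nonzero at this
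point if and only if $x^\beta$ divides $x^\alpha x_i^e$ for large $e$. Hence the point lies in $Y\setminus Y'$. The
Hilbert polynomials of $Y$ and $Y'$ differ by $\ell$, so $Y$ is the disjoint union of $Y'$ and these $\ell$
reduced points.

\emph{Moving the points.} Let $\xi=(\xi_1,\dots,\xi_\ell)$, where each $\xi_j$ is a vector of $n+1$ indeterminates.
Since $U$ is open and contains $Y$, there is a nonzero $\Theta\in F[\xi]$ with the following property: for values
of $\xi$ in $\overline F$ with $\Theta(\xi)\neq0$, the $\xi_j$ define distinct points outside $Y'$, and the union of
$Y'$ with these points lies in $U$. We scale $\Theta$ so that $\Theta\in A[\xi]$ and its reduction $\overline\Theta$
modulo $t$ is nonzero.

Let $d$ be large. For $w\in\Sigma_d$, let $f_w\in D(J')\subseteq A[\xx]$ be the unique element with
$f_w-w\in\langle\cN(J')_d\rangle$. The $f_w$ are independent elements of $\langle\cN(J)_d\rangle$ that vanish on $Y'$,
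and $f_w\equiv w$ modulo $t$. By the first paragraph,
\[
\Delta_d=\det\big(f_w(\xi_j)\big)_{w\in\Sigma_d,\ 1\leq j\leq\ell}\in A[\xi]
\]
does not vanish where $\Theta\neq0$. So it divides a power of $\Theta$ in $F[\xi]$. Its reduction
$\overline\Delta_d=\det(w(\xi_j))$ is nonzero, since the monomials $w$ are distinct. By Gauss's lemma the
divisibility holds in $A[\xi]$. Thus $\overline\Delta_d$ divides a power of $\overline\Theta$ for every large $d$.

\emph{The contradiction.} The quotient of the two monomials of $\Sigma_d$ given by $(i,\alpha)$ and $(i',\alpha')$ is
a character $\chi_d$ of $(k^*)^{n+1}$. Let $T_d$ be its kernel. On $T_d^\ell$ two rows of the matrix $(w(\xi_j))$
coincide, so $\overline\Theta$ vanishes on $T_d^\ell$. Now $\chi_{d+1}/\chi_d=x_i/x_{i'}$. Hence the exponent vector of
$\chi_d$ tends to infinity, and for infinitely many $d$ it is not divisible by the characteristic of $k$. For
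these $d$, the only characters trivial on $T_d$ are the powers of $\chi_d$. If moreover $d$ is large, the
monomials of $\overline\Theta$ restrict to distinct characters of $T_d^\ell$. Distinct characters are linearly
independent, so $\overline\Theta$ does not vanish on $T_d^\ell$, a contradiction.
\end{proof}

\section{Marked schemes and associated primes}

We now show that the two previous propositions account for all the restrictions that openness puts on
the associated primes. For a saturated monomial ideal $J\neq(0),(1)$, let $\cA(J)$ be the set of coordinate
subspaces of $\PP^n$ defined by its associated primes.

\begin{definition}
A nonempty set $\cA$ of nonempty proper coordinate subspaces of $\PP^n$, ordered by inclusion, is
\emph{admissible} if
\begin{enumerate}[(a)]
\item $\cA$ has a largest member;
\item the members of $\cA$ that are not hyperplanes, if there are any, have a largest one;
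\item at most one member of $\cA$ is a point.
\end{enumerate}
We say that a saturated monomial ideal $J$ has the \emph{embedding property} if $\Mf{J_{\geq s}}$ is locally
closed for all $s$ and open for all large $s$.
\end{definition}

Every chain is admissible. Let $\cA$ be admissible and not a chain. Let $\Lambda_0$ be its largest member that
is not a hyperplane, let $\zz=\{z_1,\dots,z_c\}$ be the variables that vanish on it, and let $\yy$ be the other
variables. Note that $c\geq2$. If $\cA$ contains a hyperplane, we take it to be $z_1=0$ and put
$\varepsilon=1$; otherwise we put $\varepsilon=0$. Let $\Lambda_1,\dots,\Lambda_m$ be the members strictly
contained in $\Lambda_0$, with dimensions $e_1\leq\dots\leq e_m$. Two of them are incomparable, so $m\geq2$.
By (c) we have $e_2\geq1$, and so $|\yy|\geq3$. The ideal of $\Lambda_i$ is $(\zz)+\mathfrak p_i$, where
$\mathfrak p_i\subseteq\ZZ[\yy]$ is a nonzero ideal generated by variables. For $1\leq i\leq m$ put
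\[
u_i=z_1^{\varepsilon+m-i}z_2^{(i-1)(m^2+1)},\qquad a_i=\deg u_i=\varepsilon+m-1+(i-1)m^2.
\]
Given monomial ideals $\mathfrak b_1,\dots,\mathfrak b_m\subseteq\ZZ[\yy]$ different from $(0)$ and $(1)$, consider
\begin{equation}\label{eq:construction}
J=z_1^\varepsilon\cdot(z_3,\dots,z_c)+\sum_{i=1}^mu_i\cdot\big((z_1,z_2)+\mathfrak b_i\big).
\end{equation}
No $u_i$ divides another one. In the notation of Section 1, we find
\[
K=z_1^\varepsilon\cdot(z_3,\dots,z_c)+(u_1,\dots,u_m),\qquad E=\{u_1,\dots,u_m\},\qquad J[u_i]=\mathfrak b_i.
\]
The ideal $K$ is the product of $z_1^\varepsilon$ and a $(\zz)$-primary ideal. So its associated primes are $(\zz)$
and, if $\varepsilon=1$, also $(z_1)$; in particular $K$ is quasi-stable for a suitable ordering. Moreover,
$K\ZZ[\xx]/J$ is the direct sum of the modules $u_i\ZZ[\yy]/u_i\mathfrak b_i$. These are killed by $\zz$, and they
vanish after localizing at $(\zz)$. Hence the associated primes of $J$ are those of $K$ together with the ideals
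$(\zz)+\mathfrak p$, for $\mathfrak p$ associated to some $\mathfrak b_i$.

\begin{proposition}\label{prop:realization}
The ideal \eqref{eq:construction} with $\mathfrak b_i=\mathfrak p_i$ for all $i$ is saturated, satisfies $\cA(J)=\cA$,
and has the embedding property. More precisely, $\Mf{J_{\geq s}}$ is the same open subscheme of $\Hilb$ for all
$s\geq a_1$.
\end{proposition}

\begin{proof}
The first two claims follow from the list of associated primes. Since $\reg\mathfrak p_i=1$, the ideal $J$ is
tiered with $E_i=\{u_i\}$ and $\tau=a_2$. We have $\sigma=a_1$ if $e_1=0$, and $\sigma=0$ otherwise. By
Theorem \ref{th:embedding}, $\Mf{J_{\geq s}}$ is locally closed for $s\leq a_1$ and open for $s=a_1$.

Let $s\geq a_1$, let $k$ be a field, and let $I\in\Mf{J_{\geq s}}(k)$ define the scheme $X$. We claim that
\begin{equation}\label{eq:claim}
\cN(J)_d\text{ is a basis of }H^0(X,\OO_X(d))\text{ for all }d\geq a_1.
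\end{equation}
Given the claim, Lemma \ref{lem:baseChange}, used for $a_1$ and for $s$, shows that truncation is a bijection
$\Mf{J_{\geq a_1}}(A)\to\Mf{J_{\geq s}}(A)$ for every $A$, and the proposition follows.

To prove \eqref{eq:claim} we may take $k$ algebraically closed. Let $B=k[\xx]/I$ and $R=k[\yy]$. The span
$C^0\subseteq B$ of $N_0$ is a free $R$-module. Put $C^i=C^{i-1}+Ru_i$, so that
$C^i/C^{i-1}\simeq(R/\mathfrak a_i)(-a_i)$ for some ideal $\mathfrak a_i$. Let $q_i$ be the Hilbert polynomial of this
quotient, and let $p_i(d)=\binom{d-a_i+e_i}{e_i}$, which equals $|(N_i)_d|$ for large $d$. The module $C^l$ contains
the independent set $N_0\cup\dots\cup N_l$, so
\begin{equation}\label{eq:partial}
\sum_{j=1}^lq_j(d)\geq\sum_{j=1}^lp_j(d)\qquad\text{for }d\gg0.
\end{equation}
Equality holds for $l=m$, because $C^m_d=B_d$ for $d\geq s$. We prove equality for every $l$ by descending
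induction.

Assume equality for some $l\geq2$. Put $e=e_l\geq1$, and let $b$ be the number of indices $j\leq l$ with $e_j=e$.
For $j\leq l$ we can write $q_j(d)=\mu_jd^e/e!+(\text{lower terms})$, with integers $\mu_j\geq0$ whose sum is $b$.
Let $j_1\leq\dots\leq j_b$ be the list in which each $j$ occurs $\mu_j$ times. The leading coefficients in
\eqref{eq:partial}, taken at the index $l-b+\nu$, give $j_\nu\leq l-b+\nu$ for $1\leq\nu\leq b$.

If $\mu_j>0$, then $R/\mathfrak a_j$ is a finite module of rank $\mu_j$ over a polynomial subring generated by $e+1$
linear forms. Over the fraction field of this subring it becomes an algebra of dimension $\mu_j$ generated by
$\yy$, and such an algebra is spanned by the monomials of degree less than $\mu_j$. So $R/\mathfrak a_j$ contains a
free graded module of rank $\mu_j$ over the subring, generated in degrees less than $b$. Hence
\[
q_j(d)\geq\mu_j\binom{d-a_j-b+1+e}{e}\qquad\text{for }d\gg0.
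\]
This also holds when $\mu_j=0$. We sum over $j\leq l$ and compare with $\sum_{j\leq l}p_j$. The leading terms
agree. The coefficient of $d^{e-1}/(e-1)!$ in $\binom{d-a+e}{e}$ is $\frac{e+1}2-a$, and each of the $l-b$
polynomials $p_j$ with $e_j<e$ contributes at most $1$ to this coefficient. We obtain
\[
\sum_{\nu=1}^b\big(a_{l-b+\nu}-a_{j_\nu}\big)\leq b(b-1)+(l-b)<m^2.
\]
Every summand on the left is a nonnegative multiple of $m^2$, so all of them vanish. In particular $j_b=l$, so
$R/\mathfrak a_l$ contains a polynomial ring in $e+1$ linear forms, and $q_l(d)\geq p_l(d)$ for large $d$.
Subtracting this from the equality for $l$, we get equality in \eqref{eq:partial} for $l-1$.

It follows that, for large $d$, the set $(N_i)_d$ is a basis of $(C^i/C^{i-1})_d$. In other words, the polynomial
ring on the $e_i+1$ variables of $\yy$ outside $\mathfrak p_i$ maps isomorphically to $R/\mathfrak a_i$ in large degrees.
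So $\Proj R/\mathfrak a_i$ is a projective space with these variables as coordinates. Therefore $(N_i)_d$ is a basis
of $\Gamma_d(C^i/C^{i-1})$ for all $d$ if $e_i\geq1$, and for $d\geq a_i$ if $e_i=0$. The latter case occurs only for
$i=1$. Also, $(N_0)_d$ is a basis of $\Gamma_d(C^0)$. By left exactness, $\cN(J)_d$ is a basis of
$\Gamma_d(C^m)=\Gamma_d(B)$ for all $d\geq a_1$. In particular $H^0_\yy(B)_d=0$ for $d\geq s$, and \eqref{eq:factor}
gives \eqref{eq:claim}.
\end{proof}

\begin{theorem}\label{th:main}
Let $\cA$ be a nonempty set of nonempty proper coordinate subspaces of $\PP^n$, and consider the saturated
monomial ideals $J$ with $\cA(J)=\cA$.
\begin{enumerate}[(i)]
\item If $\cA$ is a chain, every such $J$ has the embedding property.
\item If $\cA$ is not admissible, then for every such $J$, every $s$ and every field $k$, the functor
$\Mf{J_{\geq s}}$ is not open over $k$.
\item If $\cA$ is admissible and is not a chain, then one such $J$ has the embedding property, while for another
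one $\Mf{J_{\geq s}}$ is not of finite type over any field, for any $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The ideal is quasi-stable for some ordering, so Theorem \ref{th:embedding} applies with $\tau=\infty$.

(ii) Suppose that $\Mf{J_{\geq s}}$ is open over $k$. Proposition \ref{prop:prime} with $u=1$ gives (a). If the
largest member of $\cA$ is not a hyperplane, (b) follows from (a). If it is the hyperplane $z=0$, write
$J=z^aL$ with $L\not\subseteq(z)$. The exact sequence
\[
0\to(k[\xx]/L)(-a)\to k[\xx]/J\to k[\xx]/(z^a)\to0
\]
shows that the associated primes of $L=J:z^a$ are those of $J$ other than $(z)$. So either $L=(1)$ and (b) is
empty, or (b) follows from Proposition \ref{prop:prime} with $u=z^a$. Finally, (c) is
Proposition \ref{prop:points}.

(iii) The first ideal is given by Proposition \ref{prop:realization}. For the second, choose incomparable
$\Lambda_i$ and $\Lambda_j$, and take $\mathfrak b_i=\mathfrak p_i\cap\mathfrak p_j$ and $\mathfrak b_l=\mathfrak p_l$ for $l\neq i$
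in \eqref{eq:construction}. The associated primes do not change. But
$J:u_i=(\zz)+(\mathfrak p_i\cap\mathfrak p_j)$ is radical and not prime, so Proposition \ref{prop:prime} applies.
\end{proof}

\begin{corollary}\label{cor:converse}
Let $J\neq(0),(1)$ be a saturated monomial ideal defining $X\subseteq\PP^n$. Assume that $\dim X\leq1$, or that
$n\leq3$, or that $X$ has no embedded components. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $J$ is quasi-stable for some ordering of the variables;
\item $J$ has the embedding property;
\item $\Mf{J_{\geq s}}$ is open over some field for some $s$.
\end{enumerate}
On the other hand, for all $n\geq4$ and $2\leq e\leq n-1$, there is a saturated monomial ideal that defines a
scheme of dimension $e$ in $\PP^n$ and satisfies \textup{(ii)} but not \textup{(i)}.
\end{corollary}

\begin{proof}
For the equivalence it is enough to check that $\cA(J)$ is a chain if it is admissible. Without embedded
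components, (a) leaves a single member. In the other two cases, the largest member that is not a hyperplane,
if there is one, has dimension at most one. By (c) it contains at most one further member.

For the last assertion, apply Theorem \ref{th:main}(iii). If $e\leq n-2$, take an $e$-dimensional coordinate
subspace and two coordinate lines in it. If $e=n-1$, take a coordinate hyperplane, a coordinate plane in it, and
two coordinate lines in that plane.
\end{proof}

For instance, a reduced monomial scheme has an open marked functor only if it is a linear space. The case of
curves also characterizes quasi-stability in every dimension.

\begin{corollary}
A monomial ideal $J$ is quasi-stable for some ordering if and only if the saturation of $J+\mathfrak l^M$ has the
embedding property for every $M\geq1$ and every ideal $\mathfrak l$ of a coordinate line.
\end{corollary}

\begin{proof}
Let $J$ be quasi-stable and let $x<y$ be the variables outside $\mathfrak l$. Then
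$(J+\mathfrak l^M):x^\infty\subseteq(J+\mathfrak l^M):y^\infty$, so $\mathfrak l+(x)$ is not associated to
$J+\mathfrak l^M$. The other monomial primes containing $\mathfrak l$ form a chain, and Theorem \ref{th:embedding}
applies.

Conversely, let $u,v$ be monomials such that $J:u$ and $J:v$ are incomparable primes. Choose a variable $x$ that
lies only in the first and a variable $y$ that lies only in the second, and let $\mathfrak l$ be generated by the
remaining variables. For $M>\max(\deg u,\deg v)$, the ideals $(J+\mathfrak l^M):u$ and $(J+\mathfrak l^M):v$ have
radicals $\mathfrak q_y$ and $\mathfrak q_x$. Both primes are then associated to the saturation of $J+\mathfrak l^M$, and
Proposition \ref{prop:points} applies.
\end{proof}

\section{Marked schemes of surfaces}

A monomial ideal $J$ is quasi-stable for some ordering if and only if the ideals $J:x_i^\infty$ are pairwise
comparable. This can be checked in polynomial time from the generators. By Corollary \ref{cor:converse}, the same
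test decides whether the ideal of a monomial curve has a truncation with open marked functor. We now show that
the problem becomes hard in the first case that the corollary leaves out, a multiple plane with two embedded lines.

Let $G$ be a graph on the vertices $1,\dots,\nu$, with $\nu\geq1$, and let $\alpha(G)$ be the largest size of an
independent set. For $c\geq2$, take the variables $\yy=\{x_0,x,y\}$ and $\zz=\{v_1,\dots,v_\nu,z_1,\dots,z_c\}$, and put
\[
J_{G,c}=(v_i^2,\ z_l^2,\ v_iz_l,\ xv_i\mid i\leq\nu,\ l\leq c)
+(v_iv_j\mid ij\text{ is an edge of }G)+(yz_1\cdots z_c).
\]

\begin{theorem}\label{th:hard}
The ideal $J=J_{G,c}$ is saturated and defines a surface.
\begin{enumerate}[(i)]
\item If $\alpha(G)\leq c-2$, then $\Mf J$ is open.
\item If $\alpha(G)\geq c$, then $\Mf{J_{\geq s}}$ is not of finite type over any field, for any $s$.
\end{enumerate}
Consequently, given the generators of the saturated ideal $J$ of a monomial surface, it is coNP-hard to decide
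whether $\Mf J$ is open, and also to decide whether $\Mf{J_{\geq s}}$ is open for some $s$. This holds over $\ZZ$ and
over each fixed field.
\end{theorem}

\begin{proof}
The ideal $K=(v_i,z_l^2,z_1\cdots z_c)$ is $(\zz)$-primary. The set $E$ is the union of
\[
E_1=\Big\{\prod_{i\in S}v_i\ \Big|\ S\neq\emptyset\text{ independent in }G\Big\}
\qquad\text{and}\qquad E_2=\{z_1\cdots z_c\}.
\]
We have $J[u]=(x)$ for $u\in E_1$ and $J[u]=(y)$ for $u\in E_2$. So for $w\in\cN(J)$ the radical of $J:w$ is $(\zz)$,
$(\zz,x)$ or $(\zz,y)$, and it is $(\zz)$ for $w=1$. Hence $J$ is saturated, it defines a surface, and $\sigma=0$.

(i) The inequality $\alpha(G)+1<c$ says that $J$ is tiered, with $\tau=c$. Apply Theorem \ref{th:embedding} with $s=0$.

(ii) We may assume that $\{1,\dots,c\}$ is independent and that the field $k$ is algebraically closed. Let
$A=k[t,(1-t^2)^{-1}]$. Let $\varphi$ be the automorphism of $A[\xx]$ that acts by the matrix
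$\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$ on each of the pairs $(x,y),(v_1,z_1),\dots,(v_c,z_c)$ and
fixes the other variables. Put $I=\varphi^{-1}(J_{\geq s})$. The graded pieces of $A[\xx]/I$ are free, and $I$
specializes to $J_{\geq s}$ at $t=0$. So the generic member of this family lies in $\Mf{J_{\geq s}}$.

For $d\geq\max(s,c)$, the monomials $w_1=v_1\cdots v_c\,y^{d-c}$ and $w_2=z_1\cdots z_c\,x^{d-c}$ belong to $\cN(J)$, and
\[
\varphi(w_1)\equiv w_1+t^dw_2,\qquad\varphi(w_2)\equiv t^dw_1+w_2\pmod{J_{\geq s}}.
\]
Let $\zeta\neq\pm1$ be any root of unity in $k$, and choose such a $d$ with $\zeta^d=1$. Then $w_1-w_2$ lies in the
specialization of $I$ at $t=\zeta$. There are infinitely many such $\zeta$, so Lemma \ref{lem:spread} gives (ii).

Finally, it is NP-complete to decide whether $\alpha(G_0)\geq c_0$ for a graph $G_0$ and an integer $c_0$ between $1$ and
the number of vertices \cite{Karp}. Let $G$ be the disjoint union of two copies of $G_0$ and let $c=2c_0$. Then
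$J_{G,c}$ can be written down in polynomial time. It falls under (ii) if $\alpha(G_0)\geq c_0$, and under (i) otherwise.
\end{proof}

\section{Example: a multiple linear space with two embedded components}

We close with a family that shows that the numerical hypotheses of Theorem \ref{th:embedding} cannot be relaxed.
Let $n\geq3$, let $\zz=\{z_1,z_2\}$, and let $x,y$ be two of the remaining variables $\yy$. For $1\leq a<b$ put
\[
J=z_1^a\cdot(z_1,z_2,y)+z_2^b\cdot(z_1,z_2,x).
\]
The associated primes are $(\zz)$, $(\zz,x)$ and $(\zz,y)$, so $J$ is saturated and no ordering makes it quasi-stable.
If $b\geq a+2$, it is tiered with $E_1=\{z_1^a\}$, $E_2=\{z_2^b\}$ and $\tau=b$. For $n\geq4$ we have $\sigma=0$. The ideal
displayed in the Introduction is the case $n=4$, $a=1$, $b=3$.

Let $k$ be algebraically closed, let $q=(x-ty)(y-tx)$, and consider
\[
I=(z_1,z_2)\cdot(z_1^a,z_2^b)+\big(z_2^b-y^{b-a}z_1^a,\ q\,z_1^a\big)\subseteq k[t][\xx].
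\]
As a module over $k[t][\yy]$, the quotient by $I$ is the direct sum of the free module on the monomials $z_1^iz_2^j$ with
$i<a$, $j<b$, and of a copy of $k[t][\yy]/(q)$ generated by $z_1^a$. By Lemma \ref{lem:distraction}, over $k(t)$ the
second summand has a basis given by the monomials in $\yy$ not divisible by $xy$. The elements of $\cN(J)$ in this
summand correspond to the monomials not divisible by $y$, together with the products $y^{b-a}w$ where $x\nmid w$.
These two sets of monomials agree in every degree if $b=a+1$. For $n=3$ they agree whenever the total degree is at
least $b$. So the generic member of $I_{\geq s}$ lies in $\Mf{J_{\geq s}}$ if $b=a+1$, or if $n=3$ and $s\geq b$.

When $t$ is a root of unity other than $\pm1$, the form $q$ divides $x^e-y^e$ for arbitrarily large $e$. Then
$z_1^ax^e-z_2^by^{e-b+a}$ lies in the specialized ideal, although both of its monomials are in $\cN(J)$.
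Together with Lemma \ref{lem:spread}, Theorem \ref{th:embedding} and Proposition \ref{prop:points}, this gives the
following table.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|}
\hline
$n$ & $b-a$ & $s$ & $\Mf{J_{\geq s}}$\\
\hline
$\geq3$ & $1$ & any & not of finite type over any field\\
$3$ & $\geq2$ & $s<b$ & locally closed, but not open over any field\\
$3$ & $\geq2$ & $s\geq b$ & not of finite type over any field\\
$\geq4$ & $\geq2$ & $s<b$ & open\\
\hline
\end{tabular}
\end{center}

By the first row, equality cannot be allowed in Definition \ref{def:tiered}(ii). By the next two rows, the bound
$s<\tau$ in Theorem \ref{th:embedding} is sharp. In contrast with the quasi-stable case, raising the degree of the
truncation can turn a locally closed marked functor into one that is not of finite type.

\begin{thebibliography}{99}

\bibitem{ABRS} M.~Albert, C.~Bertone, M.~Roggero, W.~M.~Seiler, \emph{Computing Quot schemes via marked bases over
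quasi-stable modules}, J. Algebra \textbf{550} (2020); arXiv:1511.03547.

\bibitem{BB} C.~Bertone, S.~Bovero, \emph{Homogeneous border bases on infinite order ideals}, arXiv:2603.06155 (2026).

\bibitem{BCLR} C.~Bertone, F.~Cioffi, P.~Lella, M.~Roggero, \emph{Upgraded methods for the effective computation of
marked schemes on a strongly stable ideal}, J. Symbolic Comput. \textbf{50} (2013); arXiv:1110.0698.

\bibitem{BCOS} C.~Bertone, F.~Cioffi, M.~Orth, W.~M.~Seiler, \emph{Open covers and lex points of Hilbert schemes over
quotient rings via relative marked bases}, arXiv:2203.11770.

\bibitem{BCR} C.~Bertone, F.~Cioffi, M.~Roggero, \emph{Macaulay-like marked bases}, J. Algebra Appl. \textbf{16} (2017);
arXiv:1211.7264.

\bibitem{BLR} C.~Bertone, P.~Lella, M.~Roggero, \emph{A Borel open cover of the Hilbert scheme}, J. Symbolic Comput.
\textbf{53} (2013); arXiv:0909.2184.

\bibitem{BiCR} A.~M.~Bigatti, A.~Conca, L.~Robbiano, \emph{Generic initial ideals and distractions}, Comm. Algebra
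\textbf{33} (2005); arXiv:math/0308004.

\bibitem{CMR} M.~Ceria, T.~Mora, M.~Roggero, \emph{Term-ordering free involutive bases}, J. Symbolic Comput.
\textbf{68} (2015); arXiv:1310.0916.

\bibitem{CR} F.~Cioffi, M.~Roggero, \emph{Flat families by strongly stable ideals and a generalization of Gr\"obner
bases}, J. Symbolic Comput. \textbf{46} (2011); arXiv:1101.2866.

\bibitem{Gotzmann} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten
Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES
\textbf{32} (1967).

\bibitem{HS} M.~Haiman, B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem{Ha66} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

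\bibitem{Ha77} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Kambe} Y.~Kambe, \emph{Gr\"obner scheme in the Hilbert scheme and complete intersection monomial ideals},
arXiv:1709.00701.

\bibitem{Karp} R.~M.~Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of Computer Computations,
Plenum, 1972, 85--103.

\bibitem{LR} P.~Lella, M.~Roggero, \emph{On the functoriality of marked families}, J. Commut. Algebra \textbf{8} (2016);
arXiv:1307.7657.

\bibitem{Seiler} W.~M.~Seiler, \emph{A combinatorial approach to involution and $\delta$-regularity II: structure analysis
of polynomial modules with Pommaret bases}, Appl. Algebra Engrg. Comm. Comput. \textbf{20} (2009), 261--338.

\end{thebibliography}
\end{document}
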